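\documentclass[10pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[breaklinks]{hyperref}

\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\begin{document}

\title[Sharpness of the critical time on Cartesian power graphs]{A short proof of the sharpness criterion for first-passage percolation on Cartesian power graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Martinsson found a necessary and sufficient condition for the first-passage time between $(v,\dots,v)$ and $(w,\dots,w)$ in the $n$-th Cartesian power of a bounded degree graph to converge to its first-moment lower bound. We give a short proof of this theorem in its full generality. We count time-increasing paths in the Poisson construction of the Richardson model, after a change of clock that gives extra time to the first and last steps. This yields the upper bound directly with probability tending to one, and the condition enters that bound only through the law of large numbers.
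\end{abstract}

\maketitle

\section{Introduction}

The $n$-th Cartesian power $G^n$ of a graph $G$ has as vertices the $n$-tuples of vertices of $G$. An edge of $G^n$ moves one coordinate along an edge of $G$ and leaves the others fixed. For $v\in G$ we write $\bar v=(v,\dots,v)\in G^n$. All graphs below are finite or countable, have bounded degree and have no loops. Multiple edges are allowed, and each edge may be directed or undirected. Paths must respect directions, but may repeat vertices and edges.

Give the edges of a graph $H$ independent non-negative passage times with distribution $F$. The first-passage time $T^F_H(x,y)$ is the infimum of the total passage time over all paths from $x$ to $y$. We omit $F$ from the notation when $F=\Exp(1)$.

The first powers for which the limit of $T_{G^n}(\bar v,\bar w)$ was found were the hypercubes. Fill and Pemantle \cite{FP93} showed that it is $1$ for the directed hypercube, as Aldous \cite{A89} had conjectured, and Martinsson \cite{M16} showed that it is $\ln(1+\sqrt2)$ for the undirected one. Both values are the ones predicted by a first moment. In \cite{M18}, Martinsson determined exactly when this prediction is correct for a general base graph, and deduced the high-dimensional limit of the diagonal time constant of $\mathbb{Z}^n$. The purpose of this paper is to give a simpler proof of his characterization.

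To state it, define the generating function of $H$ by
\begin{equation}
m_H(x,y,t)=\sum_{\gamma\text{ from }x\text{ to }y}\frac{t^{\abs{\gamma}}}{\abs{\gamma}!},
\end{equation}
where $\abs\gamma$ is the number of steps of the path $\gamma$. Suppose that $G$ has a path from $v$ to $w$. The critical time $t^*=t^*_G(v,w)$ is the least $t\geq0$ with $m_G(v,w,t)=1$. For $s,t\geq0$ with $s+t\leq t^*$, put
\begin{equation}\label{eq:f}
f_G^{vw}(s,t)=\sum_{x,y\in G}m_G(v,x,s)\,m_G(x,y,t)\,m_G(y,w,t^*-s-t)\ln m_G(x,y,t),
\end{equation}
with $0\ln0=0$. Let $\mathcal{C}(\rho)$ be the class of distributions $F$ on $[0,\infty)$ with $F(x)/x\to\rho$ as $x\downarrow0$, and let $\mathcal{C}_{L^1}(\rho)$ consist of those with finite mean.

\begin{theorem}[Martinsson \cite{M18}]\label{thm:main}
Let $G$ be a bounded degree graph with a path from $v$ to $w$, let $0<\rho<\infty$ and let $F\in\mathcal{C}(\rho)$.
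\begin{enumerate}[label=\roman*)]
\item If $f_G^{vw}\leq0$ on its whole domain, then $T^F_{G^n}(\bar v,\bar w)\to t^*/\rho$ in probability as $n\to\infty$. For $F\in\mathcal{C}_{L^1}(\rho)$ the convergence also holds in $L^1$.
\item If $f_G^{vw}$ takes a positive value, then there is $c=c(G,v,w)>0$ such that
\[
\PP\left(T^F_{G^n}(\bar v,\bar w)>\frac{t^*+c}{\rho}\right)\to1\quad\text{as }n\to\infty.
\]
\end{enumerate}
\end{theorem}

As in \cite{M18}, we treat exponential passage times first and then change the distribution. For the second step we prove the following version of a transfer theorem from that paper.

\begin{theorem}\label{thm:transfer}
Let $0<\rho<\infty$ and $F\in\mathcal{C}(\rho)$. For each $n$, let $v_n,w_n$ be vertices of a bounded degree graph $H_n$, and write $T_n=T_{H_n}(v_n,w_n)$ and $T_n^F=T^F_{H_n}(v_n,w_n)$.
\begin{enumerate}[label=\roman*)]
\item If $\PP(T_n\leq b)\to0$, then $\PP(T_n^F\leq a/\rho)\to0$ for every $a<b$.
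\item If $T_n$ tends in probability to a finite constant $t$, then $T^F_n\to t/\rho$ in probability, and also in $L^1$ when $F\in\mathcal{C}_{L^1}(\rho)$.
\end{enumerate}
\end{theorem}

\subsection{Earlier proofs and the present one}
The hard part of Theorem \ref{thm:main} is the upper bound in i). In \cite{M18} it is proved in three stages. First, when $f_G^{vw}$ satisfies a quantitative strict inequality, the bound is obtained with positive probability, using the FKG inequality, a self-avoidance estimate and fractional moments. A recursion in $n$ then raises the probability to $1-o(1)$. Finally, the strict inequality is removed by a perturbation to weighted graphs. We know of no other proof for general $G$. Kistler, Schertzer and Schmidt \cite{KSS} gave a new proof for the directed hypercube, and Kistler and Schertzer \cite{KS} a long one, with geometric information, for the undirected hypercube. Schmiegelt and Krug \cite{SK} adapted the method of \cite{M18} to the counting of accessible paths in $G^n$. They obtain positive probability under a strict form of the criterion.

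Our proof replaces the three stages by one, and rests on two choices. The first is to count paths in the Poisson construction of the Richardson model. There the expected number of paths is exactly $m_H$, self-avoidance plays no role, and two paths that share a step take it at the same time. Their overlap is therefore described by an exact product formula.

The second is to spend a little extra time unevenly: a small amount throughout, and at a high rate near the two ends. Extra time discounts every step that two paths share. The strong discount near the ends, together with a crude bound valid for all $G$, disposes of the small overlaps. The weak discount is exponentially effective on overlaps of order $n$, so for these an estimate of the form $e^{o(n)}$ is enough. Such an estimate follows from $f_G^{vw}\leq0$ by the law of large numbers, whether or not the inequality is strict.

Several ingredients are borrowed. From \cite{M18} we take the conditioned random walk, the idea of weighing short and long detours from it, the argument of Section \ref{sec:notsharp}, and the idea of resampling the few slow edges of a path in Section \ref{sec:transfer}. The Poisson construction is that of Harris \cite{H78}, and counting paths in it goes back at least to Griffeath \cite{G83}. Size-biasing by planting a path is as in \cite{LPP95}. A separate treatment of the first and last steps, and a discount on shared edges coming from extra time, appear for the directed hypercube in \cite{FP93,KSS}. We also use a compactness argument of Wald \cite{W49}, and the concavity of passage times in the edge weights, as van den Berg and Kesten \cite{BK93} do.

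\subsection{Guide to the paper}
Section \ref{sec:basic} sets up the Poisson construction and the conditioned random walk. For exponential passage times, the lower bounds are proved in Section \ref{sec:notsharp} and the upper bound in Section \ref{sec:sharp}. Section \ref{sec:transfer} proves Theorem \ref{thm:transfer} and deduces Theorem \ref{thm:main}. No result of \cite{M18} is assumed.

If $v=w$ then $t^*=0$ and Theorem \ref{thm:main} is trivial, so we assume that $v\neq w$. Then $m_G(v,w,\cdot)$ increases strictly from $0$ to $\infty$. We write $f=f_G^{vw}$, and $\Delta$ for the maximal degree of $G$. ``With high probability'' means with probability tending to $1$ as $n\to\infty$.

\section{Basic properties}\label{sec:basic}

An \emph{arc} of $H$ is an edge together with a direction in which it may be traversed. A \emph{timed path} from $(x,a)$ to $(y,b)$ is a set
\[
\gamma=\{(e_1,t_1),\dots,(e_\ell,t_\ell)\},\qquad a<t_1<\dots<t_\ell<b,
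\]
where the arcs $e_1,\dots,e_\ell$ form a path from $x$ to $y$. Its elements are called \emph{jumps}. On the timed paths from $(x,a)$ to $(y,b)$ we put the measure $\nu$ given by counting measure on the underlying path and Lebesgue measure on the times. Its total mass is $m_H(x,y,b-a)$.

Cutting a timed path at a fixed time shows that
\begin{equation}\label{eq:conv}
\sum_{y\in H}m_H(x,y,s)\,m_H(y,z,t)=m_H(x,z,s+t).
\end{equation}
A timed path in $G^n$ is the same thing as $n$ timed paths in $G$ without simultaneous jumps. As ties form a null set, the measure $\nu$ for $G^n$ is the product of the measures for the coordinates. In particular,
\begin{equation}\label{eq:prod}
m_{G^n}(x,y,t)=\prod_{k=1}^nm_G(x_k,y_k,t).
\end{equation}
At most $\Delta^\ell$ paths of length $\ell$ in $G$ start at a given vertex, and at most $\Delta^\ell$ end there. Hence
\begin{equation}\label{eq:rows}
\sum_{y\in G}m_G(x,y,t)\leq e^{\Delta t},\qquad\sum_{x\in G}m_G(x,y,t)\leq e^{\Delta t},
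\end{equation}
which also shows that the series \eqref{eq:f} converges absolutely. Since $G$ has no loops, the same count gives, for $\Delta t\leq1$ and $x\neq y$,
\begin{equation}\label{eq:short}
m_G(x,x,t)\leq e^{\Delta t}-\Delta t\leq e^{\Delta^2t^2},\qquad m_G(x,y,t)\leq e^{\Delta t}-1\leq2\Delta t.
\end{equation}

Place independent Poisson processes of rate $1$ on the arcs of $H$, and let $\omega$ be the resulting set of pairs (arc, time). Write $(x,a)\to(y,b)$ if $\omega$ contains a timed path from $(x,a)$ to $(y,b)$. Such events are independent for disjoint time intervals.

\begin{lemma}\label{lem:poisson}
For $a,t\geq0$, we have
\[
\PP(T_H(x,y)\leq t)=\PP\big((x,a)\to(y,a+t)\big)\leq m_H(x,y,t).
\]
\end{lemma}
\begin{proof}
The Richardson model is the Markov chain on finite vertex sets that starts from $\{x\}$, and adds each new vertex at rate equal to the number of arcs leading to it from the current set. It does not explode, as the degrees are bounded. By the memoryless property, both $\{y:T_H(x,y)\leq t\}$ and $\{y:(x,a)\to(y,a+t)\}$ have the law of this chain at time $t$. The inequality holds because $m_H(x,y,t)$ is the expected number of timed paths from $(x,a)$ to $(y,a+t)$ in $\omega$.
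\end{proof}

Since $m_G(v,w,t^*)=1$, the measure $\nu$ on timed paths in $G$ from $(v,0)$ to $(w,t^*)$ is a probability measure. Let $Y$ be a sample from it, and let $Y_s$ be its position after all jumps at times $\leq s$. This is the conditioned random walk of \cite{M18}. Define $X$ in the same way in $G^n$, from $(\bar v,0)$ to $(\bar w,t^*)$. Its coordinates $X^1,\dots,X^n$ are independent copies of $Y$. Given the underlying path, the jump times of $X$ or $Y$ are distributed as an ordered sample of independent uniform points of $[0,t^*]$. Cutting $Y$ at times $s$ and $s+t$ gives
\begin{align}
\PP(Y_s=x)&=m_G(v,x,s)\,m_G(x,w,t^*-s),\label{eq:marginal}\\
f(s,t)&=\EE\ln m_G(Y_s,Y_{s+t},t).\label{eq:fmean}
\end{align}
The number $\abs Y$ of jumps of $Y$ has mean at most $\sum_\ell\ell(\Delta t^*)^\ell/\ell!<\infty$. We set
\[
L=\abs X,\qquad\Lambda=1+\EE\abs Y,
\]
so that $L\leq\Lambda n$ with high probability. Finally, the \emph{depth} of a time $s\in[0,t^*]$ is
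\[
d(s)=\min(s,t^*-s)/t^*\in[0,\tfrac12].
\]

\begin{lemma}\label{lem:atom}
For all $x\in G$ and $s\in[0,t^*]$, we have $\PP(Y_s=x)\leq1-d(s)$.
\end{lemma}
\begin{proof}
Condition on the underlying path, which has at least one step, and on all but one of the independent uniform points that generate the jump times. Then $Y_s$ is one of two consecutive vertices of the path, according to whether the remaining point falls before or after $s$. These vertices are distinct, and their probabilities are $s/t^*$ and $1-s/t^*$.
\end{proof}

\section{Lower bounds, and when the critical time is not sharp}\label{sec:notsharp}

In this section and the next, $T_n=T_{G^n}(\bar v,\bar w)$.

\begin{proposition}\label{prop:lower}
We have $\PP(T_n\leq b)\to0$ for every $b<t^*$. If $f$ takes a positive value, the same holds for some $b>t^*$.
\end{proposition}
\begin{proof}
The first claim follows from $\PP(T_n\leq b)\leq m_G(v,w,b)^n$. For the second, suppose that $f(s,t)>0$, and for $0\leq\alpha\leq\frac12$ and $u\geq0$ let
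\[
g(\alpha,u)=\sum_{x,y\in G}m_G(v,x,s)\,m_G(x,y,t)^{1-\alpha}\,m_G(y,w,u).
\]
If $(\bar v,0)\to(\bar w,s+t+u)$, then almost surely there are $x,y\in G^n$ such that
\[
(\bar v,0)\to(x,s),\qquad(x,s)\to(y,s+t),\qquad(y,s+t)\to(\bar w,s+t+u).
\]
For fixed $x,y$ these three events are independent. Apply Lemma \ref{lem:poisson} to each, after bounding the probability $p$ of the middle one by $p^{1-\alpha}$. Summing over $x,y$ and using \eqref{eq:prod}, we get
\[
\PP(T_n\leq s+t+u)\leq g(\alpha,u)^n.
\]
The functions $z^{1-\alpha}$ and $z^{1-\alpha}\ln z$ are bounded on $(0,e^{\Delta t}]$, uniformly in $\alpha$. By \eqref{eq:rows} and dominated convergence, $g$ is thus continuous in $u$ and may be differentiated termwise in $\alpha$. At $u_0=t^*-s-t$ we have $g(0,u_0)=1$ by \eqref{eq:conv}, and $\partial_\alpha g(0,u_0)=-f(s,t)<0$. So $g(\alpha,u_0)<1$ for some $\alpha$, and then $g(\alpha,u)<1$ for some $u>u_0$. Take $b=s+t+u$.
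\end{proof}

\section{When the critical time is sharp}\label{sec:sharp}

This section proves the matching upper bound.

\begin{proposition}\label{prop:upper}
If $f\leq0$ everywhere, then $\PP(T_n\leq b)\to1$ for every $b>t^*$.
\end{proposition}

\subsection{Planting a path}
Let $J\subseteq X$ be a set of jumps of $X$. Its times cut $(0,t^*)$ into $\abs J+1$ open intervals, the \emph{gaps} of $J$. Define
\[
M(J)=\prod_{\text{gaps }(a,b)\text{ of }J}m_{G^n}(X_a,X_{b-},b-a),
\]
where $X_{b-}$ is the position just before time $b$. We call each factor the \emph{weight} of its gap. Note that $M(\emptyset)=1$. Given a positive step function $\lambda$ on $[0,t^*]$, let $\theta(J)$ be the product of $1/\lambda(s)$ over the times $s$ of the jumps in $J$. We use the same notation for any finite set of jumps.

\begin{proposition}\label{prop:plant}
For every such $\lambda$,
\[
\PP\left(T_n\leq\int_0^{t^*}\lambda(s)\,ds\right)\geq\EE\frac1W,\qquad\text{where }W=\sum_{J\subseteq X}\theta(J)M(J).
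\]
\end{proposition}
\begin{proof}
Let $\omega$ now have intensity $\lambda(s)\,ds$ on each arc of $G^n$, independently of $X$. Put
\[
Z(\omega)=\sum_{\gamma\subseteq\omega}\theta(\gamma),
\]
the sum being over timed paths from $(\bar v,0)$ to $(\bar w,t^*)$. The change of clock $s\mapsto\int_0^s\lambda$ turns $\omega$ into a process of rate $1$. So, by Lemma \ref{lem:poisson}, the probability to be bounded is $\PP(Z>0)$.

The multivariate Mecke equation \cite[Theorem 4.4]{LP} says that, for a Poisson process $\omega$ with diffuse $\sigma$-finite intensity $\mu$ and a measurable $\Phi\geq0$,
\[
\EE\sum_{\substack{z_1,\dots,z_\ell\in\omega\\\text{distinct}}}\Phi(z_1,\dots,z_\ell,\omega)=\int\EE\,\Phi\big(z_1,\dots,z_\ell,\omega\cup\{z_1,\dots,z_\ell\}\big)\,d\mu^{\ell}.
\]
We apply it to timed paths with $\ell$ jumps and sum over $\ell$. The factor $\theta$ cancels the intensity, so for timed paths between any two fixed endpoints and any measurable $\psi\geq0$,
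\begin{equation}\label{eq:mecke}
\EE\sum_{\gamma\subseteq\omega}\theta(\gamma)\,\psi(\omega)=\int\EE\,\psi(\omega\cup\gamma)\,\nu(d\gamma).
\end{equation}
With $\psi=1$ this gives $\EE Z=1$, so $Z$ is almost surely finite. Taking $\psi=\mathbf{1}_{Z>0}/Z$ and using Jensen's inequality, we obtain
\[
\PP(Z>0)=\EE\frac1{Z(\omega\cup X)}\geq\EE\frac1{\EE[Z(\omega\cup X)\mid X]}.
\]
Classify the timed paths $\gamma\subseteq\omega\cup X$ by $J=\gamma\cap X$. Such a path consists of $J$ and, for each gap $(a,b)$ of $J$, a timed path in $\omega$ from $(X_a,a)$ to $(X_{b-},b)$. Different gaps involve independent parts of $\omega$. By \eqref{eq:mecke} with $\psi=1$, the expected sum of $\theta$ over the paths across a gap is the weight of that gap. Hence $\EE[Z(\omega\cup X)\mid X]=W$.
\end{proof}

\subsection{Small overlaps}
The next bound does not involve $f$. For $J\neq\emptyset$, let $d(J)$ be the largest depth of a time of $J$. Put $C=e^{\Delta t^*+1/2}$.

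\begin{lemma}\label{lem:small}
Let $0<\eps\leq1/(8C\Lambda)$, and let
\[
R=\sum_{\emptyset\neq J\subseteq X}\eps^{\abs J}e^{nd(J)/2}M(J).
\]
Then $\EE[R\mid L]\leq8C\Lambda\eps$ on the event $L\leq\Lambda n$.
\end{lemma}
\begin{proof}
Fix $J\neq\emptyset$, and let $s$ be a time of $J$ of depth $d(J)$. By \eqref{eq:prod}, $M(J)$ is a product of $n$ factors, one for each coordinate. By \eqref{eq:rows}, each is at most $e^{\Delta t^*}\leq Ce^{-d(s)}$. If no jump of $J$ moves coordinate $k$, then $X^k$ is continuous at the times of $J$. By \eqref{eq:conv}, \eqref{eq:marginal} and Lemma \ref{lem:atom}, its factor is then at most
\[
m_G(v,X^k_s,s)\,m_G(X^k_s,w,t^*-s)\leq1-d(s)\leq e^{-d(s)}.
\]
This applies to all but at most $\abs J$ coordinates, so
\[
M(J)\leq C^{\abs J}e^{-nd(J)}.
\]
Thus $R\leq\sum_{J\neq\emptyset}\kappa^{\abs J}e^{-nd(J)/2}$, where $\kappa=C\eps$. Given $L$, the depths of the jumps form an independent uniform sample from $[0,\frac12]$. Grouping the sets $J$ by their deepest jump, we find that
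\[
\EE[R\mid L]\leq\int_0^{1/2}2\kappa L\,(1+2\kappa x)^{L-1}e^{-nx/2}\,dx\leq2\kappa L\int_0^\infty e^{(2\kappa L-n/2)x}\,dx.
\]
If $L\leq\Lambda n$, then $2\kappa L\leq n/4$, and the right-hand side is at most $8\kappa\Lambda$.
\end{proof}

\subsection{Large overlaps}
The hypothesis on $f$ is used only in the following lemma.

\begin{lemma}\label{lem:lln}
Suppose that $f\leq0$ everywhere, and let $\eta>0$. With high probability, every gap of every $J\subseteq X$ has weight at most $e^{\eta n}$.
\end{lemma}
\begin{proof}
On the triangle $0\leq a\leq b\leq t^*$, consider the random function
\[
\varphi(a,b)=\ln m_G(Y_a,Y_b,b-a).
\]
It is at most $\Delta t^*$, and $\EE\varphi(a,b)\leq0$ by \eqref{eq:fmean}. At any fixed point $(a,b)$ it is almost surely continuous, since $Y$ almost surely jumps at neither $a$ nor $b$. By monotone convergence, each point therefore has a neighbourhood $U$ with $\EE\sup_U\varphi<\eta$. Cover the triangle by finitely many such $U$, and apply the law of large numbers to $\sup_U\varphi$ for each of them. By \eqref{eq:prod}, with high probability
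\[
m_{G^n}(X_a,X_b,b-a)\leq e^{\eta n}\quad\text{for all }0\leq a\leq b\leq t^*.
\]
Taking left limits in $b$ gives the claim.
\end{proof}

\begin{lemma}\label{lem:large}
Suppose that $f\leq0$ everywhere, and let $\eta>0$. With high probability, $\sum_{J\subseteq X}M(J)\leq e^{\eta n}$.
\end{lemma}
\begin{proof}
Let $K$ be a large integer and $\delta=t^*/K$, so that $2\Delta\delta\leq1$. Call a gap \emph{long} if its length exceeds $\delta$, and \emph{short} otherwise. Each $J$ has fewer than $K$ long gaps. By Lemma \ref{lem:lln}, with high probability the product of their weights is at most $e^{\delta n}$, simultaneously for all $J$.

Call a coordinate \emph{crowded} if two of its jumps are at most $\delta$ apart in time, and let $B\subseteq X$ be the set of all jumps of crowded coordinates. Then $\abs B/n$ tends in probability to
\[
q(\delta)=\EE\big[\abs Y;\ Y\text{ has two jumps at most }\delta\text{ apart}\big],
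\]
and $q(\delta)\to0$ as $\delta\to0$ by dominated convergence.

Consider a short gap of length $t$. By \eqref{eq:short}, every coordinate contributes a factor at most $e^{\Delta^2\delta t}$ to its weight. A coordinate that is not crowded and jumps inside the gap does so exactly once, so it changes position and contributes at most $2\Delta\delta$. Hence, if $Q(J)$ is the set of jumps in $X\setminus B$ that lie inside short gaps of $J$, then
\[
M(J)\leq e^{\delta n}\,e^{\Delta^2\delta t^*n}\,(2\Delta\delta)^{\abs{Q(J)}}.
\]
The set $J$ is determined by its long gaps, by $J\cap B$ and by $Q(J)$. There are at most $(L+2)^{2K}$ choices for the long gaps and $2^{\abs B}$ for $J\cap B$. Summing also over $Q(J)\subseteq X$ gives
\[
\sum_{J\subseteq X}M(J)\leq(L+2)^{2K}\,2^{\abs B}\,(1+2\Delta\delta)^L\,e^{(1+\Delta^2t^*)\delta n}.
\]
With high probability the logarithm of the right-hand side is at most
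\[
\big(q(\delta)+(2+2\Delta\Lambda+\Delta^2t^*)\delta\big)n,
\]
and this is less than $\eta n$ if $K$ was chosen large enough.
\end{proof}

\subsection{Choosing the clock}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
Let $0<\eps\leq1/(8C\Lambda)$ be so small that $(1+3\eps)t^*\leq b$, and take
\[
\lambda(s)=\begin{cases}1/\eps&\text{if }d(s)\leq\eps^2,\\1+\eps&\text{otherwise.}\end{cases}
\]
Then $\lambda\geq1+\eps$ and $\int_0^{t^*}\lambda\leq(1+3\eps)t^*\leq b$. Define $\beta>0$ by $\eps^\beta=e^{-\eps^2/2}$. We claim that every non-empty $J\subseteq X$ satisfies
\begin{equation}\label{eq:theta}
\theta(J)\leq\eps^{\abs J}e^{nd(J)/2}+(1+\eps)^{-\beta n}.
\end{equation}
Indeed, if $d(J)\leq\eps^2$, then $\theta(J)=\eps^{\abs J}$. If $\abs J\geq\beta n$, then $\theta(J)\leq(1+\eps)^{-\beta n}$. In the remaining case, the first term on the right is at least $\eps^{\beta n}e^{n\eps^2/2}=1\geq\theta(J)$.

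By \eqref{eq:theta} we have $W\leq1+R+S$, where $R$ is as in Lemma \ref{lem:small} and
\[
S=(1+\eps)^{-\beta n}\sum_{J\subseteq X}M(J).
\]
Lemma \ref{lem:large} shows that $S\to0$ in probability. Since $1/W\geq1-R-\min(S,1)$, Proposition \ref{prop:plant} and Lemma \ref{lem:small} yield
\[
\PP(T_n\leq b)\geq\PP(L\leq\Lambda n)-8C\Lambda\eps-\EE\min(S,1)=1-8C\Lambda\eps-o(1).
\]
As $\eps$ can be taken arbitrarily small, the proposition follows.
\end{proof}

\section{Proofs of Theorems \ref{thm:transfer} and \ref{thm:main}}\label{sec:transfer}

We use the notation of Theorem \ref{thm:transfer}. After multiplying the $F$-distributed passage times by $\rho$, we may assume that $\rho=1$. Let $\tau_e$ be the exponential passage times. For a function $g\geq0$, let $T_n[g]$ be the first-passage time from $v_n$ to $w_n$ with weights $g(\tau_e)$. We realize $T_n^F$ as $T_n[h]$, where
\[
h(x)=\inf\{y\geq0:F(y)\geq1-e^{-x}\}.
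\]
This function is non-decreasing, and $h(x)/x\to1$ as $x\downarrow0$. For $\delta>0$, let $T_n^\delta\leq T_n$ be the first-passage time with the truncated weights $\min(\tau_e,\delta)$.

\begin{lemma}\label{lem:trunc}
If $\PP(T_n\leq b)\to0$, then $\PP(T_n^\delta<a)\to0$ for all $0<a<b$ and $\delta>0$.
\end{lemma}
\begin{proof}
Condition on the truncated weights, and suppose that $T_n^\delta<a$. Using only these weights, choose a self-avoiding path from $v_n$ to $w_n$ of truncated passage time less than $a$. At most $a/\delta$ of its edges have $\tau_e\geq\delta$, and their excesses $\tau_e-\delta$ are conditionally independent $\Exp(1)$ variables. With probability at least some $p=p(a,b,\delta)>0$, the excesses add up to at most $b-a$. Thus $\PP(T_n\leq b)\geq p\,\PP(T_n^\delta<a)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:transfer}]
Given $0<\eps<1$, choose $\delta>0$ such that $\abs{h(x)-x}\leq\eps x$ for $x\leq2\delta$. Then $T_n^F\geq(1-\eps)T_n^\delta$. As $\eps$ is arbitrary, i) follows from Lemma \ref{lem:trunc}.

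Now suppose that $T_n\to t$ in probability. By Lemma \ref{lem:trunc}, also $T_n^\delta\to t$ in probability. Choose a path from $v_n$ to $w_n$ of exponential passage time at most $T_n+1/n$. If one of its edges has $\tau_e>2\delta$, then $T_n^\delta\leq T_n+1/n-\delta$, and the probability of this tends to $0$. So with high probability
\[
(1-\eps)T_n^\delta\leq T_n^F\leq(1+\eps)(T_n+1/n),
\]
and hence $T_n^F\to t$ in probability.

It remains to prove convergence in $L^1$ when $F$ has finite mean. For large $n$ we have $\PP(T_n>t+1)\leq\frac12$. In the Poisson construction, $j$ consecutive time intervals of length $t+1$ give $j$ independent attempts to get from $v_n$ to $w_n$. Therefore $\PP(T_n>j(t+1))\leq2^{-j}$, and the $T_n$ with $n$ large are uniformly integrable. Let
\[
\tilde h(x)=\begin{cases}h(x)&\text{if }x<1,\\\EE[h(\tau_e)\mid\tau_e\geq1]&\text{if }x\geq1.\end{cases}
\]
Like $h$, this function is non-decreasing with $\tilde h(x)/x\to1$ as $x\downarrow0$, so the argument above gives $T_n[\tilde h]\to t$ in probability. It is also bounded, so $\tilde h(x)\leq Ax$ for some constant $A$. Thus $T_n[\tilde h]\leq AT_n$, and uniform integrability gives $\EE T_n[\tilde h]\to t$.

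Given all the variables $\min(\tau_e,1)$, the conditional mean of $h(\tau_e)$ is $\tilde h(\tau_e)$. The conditional mean of an infimum is at most the infimum of the conditional means, so $\EE T_n^F\leq\EE T_n[\tilde h]$. We conclude that
\[
\EE\abs{T_n^F-t}=\EE T_n^F-t+2\,\EE(t-T_n^F)^+\leq o(1),
\]
where the term $\EE(t-T_n^F)^+$ tends to $0$ by bounded convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $f\leq0$ everywhere, Propositions \ref{prop:lower} and \ref{prop:upper} show that $T_{G^n}(\bar v,\bar w)\to t^*$ in probability, and part ii) of Theorem \ref{thm:transfer} applies. Otherwise, take $b>t^*$ from Proposition \ref{prop:lower}. Then part i) of Theorem \ref{thm:transfer} gives the claim with $c=(b-t^*)/2$, which depends only on $G$, $v$ and $w$.
\end{proof}

\end{document}
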